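# Exact rates and a normality criterion for jump estimation in inverse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least squares estimator of a step function $f$ from noisy samples of $\phi*f$. For bounded, piecewise continuous kernels, Boysen and Munk proved that it is asymptotically normal at the rate $n^{-1/2}$. We determine when normality holds. The kernel may have an arbitrary integrable singularity at the origin, provided that it is nonnegative or lies in $L_p$ for some $p>1$. The estimated jump locations are then asymptotically normal if and only if $t\mapsto\int_{-t}^t|\widehat\phi|^2$ is slowly varying, and the norming is $n^{-1/2}$ exactly when $\phi\in L_2$. For nonnegative kernels, however irregular the singularity, the exact rate is the solution $\rho_n$ of $n\|\phi*1_{[0,\rho_n]}\|_2^2=1$. No estimator improves on this rate, and we identify all limit points of the law of the rescaled estimator. The number of jumps can be estimated consistently when the errors only have finite variance.

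## 1. Introduction

Consider the inverse regression model

$$Y_i=(\Phi f)(x_i)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1}$$

where $\Phi f=\phi*f$, the kernel $\phi\in L_1(\mathbb R)$ is known, and $x_i\in[0,1]$. The unknown function is

$$f=\sum_{j=1}^{k+1}b_j1_{[\tau_{j-1},\tau_j)},\qquad -\infty=\tau_0<0<\tau_1<\dots<\tau_k<1<\tau_{k+1}=\infty, \tag{2}$$

with $k\ge1$ jumps $a_j=b_{j+1}-b_j\neq0$.

Boysen and Munk (2008), see also Boysen, Bruns and Munk (2009), showed that the least squares estimator of $(b,\tau)$ is asymptotically normal at the rate $n^{-1/2}$ if $\phi$ is bounded, piecewise continuous and satisfies a linear independence condition. For Abel kernels $x^{-\alpha}$ they report the rate $n^{-1/\min(2,3-2\alpha)}$. This leaves open which kernels give a normal limit, and what happens for a singularity that is not a power.

In this paper both questions are answered in terms of

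$$\omega(u)=\|\phi*1_{[0,|u|]}\|_2,\qquad \Lambda(t)=\frac1{2\pi}\int_{-t}^t|\widehat\phi(\xi)|^2d\xi. \tag{3}$$

The theorem of Boysen and Munk extends to square integrable kernels without any boundedness or continuity. Beyond $L_2$, the rate for the jump locations is given by $n\omega(\rho_n)^2=1$ for a class that includes every nonnegative kernel with a singularity at the origin (Theorem 3.1). The locations are asymptotically normal if and only if $\Lambda$ is slowly varying (Theorem 3.2). This parallels the classical description of the domain of attraction of the normal law, with $\Lambda$ in the role of the truncated variance.

Frick, Hohage and Munk (2014) extended the $n^{-1/2}$ theory to piecewise parametric functions and nonlinear operators. In another direction, a power singularity of $\phi$ produces a cusp in $\Phi f$, and the estimation of a power cusp is well understood. Limits involving fractional Brownian motion, and a logarithmic gain at the critical exponent, appear in Ibragimov and Has'minskii (1981), Hušková (1999), Prakasa Rao (2004), Döring and Jensen (2015) and Chernoyarov, Dachian and Kutoyants (2018). See Dachian et al. (2018) for a survey. We claim no novelty for the form of the limit in the power case. To our knowledge, the results for arbitrary singularities and the necessity of slow variation are new.

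Our limit theorem follows the argmax scheme of Kim and Pollard (1990). For nonnegative kernels, the superadditivity of $\omega^2$ replaces all regularity assumptions. Necessity needs two further steps. The first shows that the maximiser of the limit process is normal only if its variogram is quadratic. It uses a shift invariance known from Kabluchko, Schlather and de Haan (2009) and Dieker and Yakir (2014). The second treats oscillating kernels by working at Pólya peaks of $\omega$.

Two converse statements remain unproved. We do not show that slow variation is necessary for strongly oscillating kernels that belong to no $L_p$ with $p>1$. Nor do we show that regular variation of $\omega$ is necessary for a non-normal limit.

Section 2 contains the notation and assumptions, and Section 3 the results. The main proofs are in Section 4. Section 5 verifies the conditions on the kernel, and Section 6 proves the lower bound.

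## 2. Model assumptions and notation

### 2.1. Notation

Fix $R>\max_j|b_j|$. For $m\ge0$ let $\Theta_m$ be the compact set of all $\vartheta=(c,t)\in[-R,R]^{m+1}\times[0,1]^m$ with $t_1\le\dots\le t_m$. Write $f_\vartheta$ for the step function with levels $c$ and jump locations $t$. Thus $f=f_\theta$ with $\theta=(b,\tau)$.

Let $h$ be a probability density on $[0,1]$ with $0<c_l\le h\le c_u<\infty$. Put $\|g\|_h^2=\int_0^1g^2h$ and $\|g\|_n^2=n^{-1}\sum_ig(x_i)^2$. The norms $\|\cdot\|_p$ refer to $\mathbb R$.

Let $V_0$ be the Gram matrix in $L_2(h)$ of the functions $e_j=\Phi1_{[\tau_{j-1},\tau_j)}$, $j\le k+1$. If $\phi\in L_2$, let $V$ be the Gram matrix of
$$e_1,\dots,e_{k+1},\ -a_1\phi(\cdot-\tau_1),\dots,-a_k\phi(\cdot-\tau_k).$$

Put $G(x)=\int_{-\infty}^x\phi$, so that $\omega(u)=\|G(\cdot+u)-G\|_2$. With $\widehat\phi(\xi)=\int e^{-i\xi x}\phi(x)dx$, Plancherel's theorem gives

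$$\omega(u)^2=\int_0^\infty\frac{4\sin^2(u\xi/2)}{\xi^2}\,d\Lambda(\xi). \tag{4}$$

Hence $\omega$ is continuous and positive off the origin. Moreover $\omega(u)\le|u|\|\phi\|_2$, and $\omega(u)/|u|\to\|\phi\|_2\in(0,\infty]$ as $u\to0$. For large $n$, define $\rho_n$ as the smallest positive solution of

$$n\,\omega(\rho_n)^2=1. \tag{5}$$

We also use
$$\Omega(\delta)=\big\|\operatorname{osc}_{[\,\cdot\,,\,\cdot+\delta]}G\big\|_2,\qquad \bar\omega(\delta)=\big\||\phi|*1_{[0,\delta]}\big\|_2 .$$
The functions $\omega\le\Omega\le\bar\omega$ are subadditive, and the last two are nondecreasing. Bounding the squared $L_2$ norm by the product of the $L_1$ and supremum norms gives $\bar\omega(\delta)^2=o(\delta)$. Therefore $n\rho_n\to\infty$.

A positive function $\ell$ is regularly varying with index $H$ if $\ell(ux)/\ell(x)\to u^H$ for every $u>0$, and slowly varying if $H=0$. The limit is taken at $0$ for $\omega$ and at $\infty$ for $\Lambda$.

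### 2.2. Assumptions

**Assumptions on the error**

**Assumption A.** *The errors are i.i.d., independent of the design, with mean zero and variance $\sigma^2\in(0,\infty)$.*

**Assumptions on the kernel**

Call $\theta$ *identifiable* if it is the only $\vartheta\in\Theta_k$ with $\Phi f_\vartheta=\Phi f$ on $[0,1]$.

**Assumption B.** *The kernel is integrable and one of the following holds.*

*(B1) $\phi\in L_2$, $\theta$ is identifiable and $V$ is nonsingular.*

*(B2) $\phi\notin L_2$, $\phi$ is square integrable outside every neighbourhood of $0$, $\int\phi\ne0$, and $h$ is continuous at $\tau_1,\dots,\tau_k$.*

Under (B2) identifiability is automatic (Lemma 4.1). Condition (B1) follows from Assumption B of Boysen and Munk, with one proviso: competing jumps may here lie at $0$ or $1$, as compactness requires. If the jumps are sought in a compact subinterval of $(0,1)$ with the $\tau_j$ in its interior, the proviso disappears and the proofs are unchanged.

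A scale $\delta>0$ is *$A$-tame* if

$$\Omega(\lambda\delta)\le A\lambda^{1/2}\omega(\delta)\qquad\text{for all }0<\lambda\le1. \tag{6}$$

The kernel is *tame* if, for some $A$, all small $\delta$ are $A$-tame. It is *cancellation free* if $\bar\omega(\delta)=O(\omega(\delta))$ as $\delta\to0$.

**Theorem 2.1.** *Let $0\neq\phi\in L_1$.*

*(i) If the negative part of $\phi$ is square integrable, in particular if $\phi\ge0$ or $\phi\in L_2$, then $\phi$ is cancellation free. Every cancellation free kernel is tame.*

*(ii) If $\omega$ is regularly varying with index $H>1/2$, then $\phi$ is tame.*

*(iii) $\Lambda$ is slowly varying if and only if $\omega$ is regularly varying with index $1$. In that case $\omega(u)^2\sim u^2\Lambda(1/u)$.*

**Assumptions on the design points**

Let $x_{(i)}$ be the ordered design points, $\mathcal H(x)=\int_0^xh$, and $D_n=\max_i|\mathcal H(x_{(i)})-i/n|+1/n$.

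**Assumption C.** *One of the following holds.*

*(C1) $x_1,x_2,\dots$ are i.i.d. with density $h$.*

*(C2) $\phi\in L_2$ and $D_n=O_P(n^{-1/2})$.*

*(C3) $\phi$ is cancellation free and $D_n=o_P(\rho_n)$.*

The bound in (C2) is the design condition of Boysen and Munk. The bound in (C3) always holds for the regular design $x_i=\mathcal H^{-1}(i/n)$.

## 3. Estimate and asymptotic results

**Estimate.** A *least squares estimator* (LSE) is any sequence of statistics $\hat\theta_n=(\hat b_n,\hat\tau_n)\in\Theta_k$ with

$$\|Y-\Phi f_{\hat\theta_n}\|_n^2\le\min_{\vartheta\in\Theta_k}\|Y-\Phi f_\vartheta\|_n^2+o_P(n^{-1}). \tag{7}$$

If $k$ is unknown, we minimise $\|Y-\Phi f_\vartheta\|_n^2+\lambda_nm$ over $m\ge0$ and $\vartheta\in\Theta_m$, to the same accuracy. The selected value of $m$ is denoted by $\hat k_n$.

**Asymptotic results.** Let $W_\gamma$ be a continuous centred Gaussian process on $\mathbb R$ with $W_\gamma(0)=0$ and variogram $\gamma$, that is, $\mathrm E(W_\gamma(u)-W_\gamma(v))^2=\gamma(u-v)$. Put
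$$U(\gamma)=\operatorname*{argmax}_{u\in\mathbb R}\{W_\gamma(u)-\gamma(u)/2\},\qquad \gamma_n(u)=n\,\omega(\rho_nu)^2,\qquad s_j=\frac{a_j^2h(\tau_j)}{\sigma^2}.$$

**Theorem 3.1.** *Suppose that Assumptions A, B and C hold and that $\phi$ is tame. Let $\hat\theta_n$ be any LSE.*

*(i) Under (B1), $\sqrt n(\hat\theta_n-\theta)\xrightarrow{\mathcal L}N(0,\sigma^2V^{-1})$.*

*(ii) Under (B2), the sequence $(\gamma_n)$ is relatively compact for locally uniform convergence. Along any subsequence with $\gamma_n\to\gamma$,*

$$\Big(\sqrt n(\hat b_n-b),\ \frac{\hat\tau_n-\tau}{\rho_n}\Big)\xrightarrow{\mathcal L}\big(N(0,\sigma^2V_0^{-1}),\,U(s_1\gamma),\dots,U(s_k\gamma)\big). \tag{8}$$

*The $k+1$ components of the limit are independent, well defined and absolutely continuous.*

*(iii) Under (B2), if $\omega$ is regularly varying with index $H$, then (8) holds along the full sequence with $\gamma(u)=|u|^{2H}$.*

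*(iv) In all cases $\|\Phi f_{\hat\theta_n}-\Phi f\|_h=O_P(n^{-1/2})$, and $\rho_n$ is the exact rate: both $|\hat\tau_{n,j}-\tau_j|/\rho_n$ and its reciprocal are $O_P(1)$.*

By Theorem 2.1, tameness is automatic for square integrable kernels and for nonnegative kernels.

**Theorem 3.2.** *Suppose that Assumptions A, B and C hold, and that $\phi$ is tame or belongs to $L_p$ for some $p>1$. The following are equivalent.*

*(a) There are $r_n>0$ and a nondegenerate normal law on $\mathbb R^k$ to which $(\hat\tau_n-\tau)/r_n$ converges for every LSE.*

*(b) $\Lambda$ is slowly varying.*

*In this case $r_n\asymp(n\Lambda(1/\rho_n))^{-1/2}$, so that $r_n\asymp n^{-1/2}$ if and only if $\phi\in L_2$.*

*The implication (b)$\Rightarrow$(a) needs only Assumptions A, B and C. For tame kernels, (b) follows as soon as one coordinate of one LSE $\hat\tau_n$ is asymptotically normal.*

The next result transfers both theorems to the penalised estimator. Boysen and Munk require subgaussian errors and $\lambda_nn^{1/(1+\epsilon)}\to\infty$ for some $\epsilon>0$.

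**Theorem 3.3.** *Suppose that Assumptions A, B and C hold and $\lambda_n\to0$. Then $P(\hat k_n=k)\to1$ in each of the following cases:*

*(i) $\sqrt n\lambda_n\to\infty$;*

*(ii) $n\lambda_n/\log n\to\infty$, and $\mathrm Ee^{s\varepsilon_1}\le e^{\kappa s^2}$ for some $\kappa$ and all $s$.*

**Theorem 3.4.** *Suppose that Assumptions A, B and C hold with normal errors. Let $\theta_n$ be obtained from $\theta$ by adding $\rho_n$ to $\tau_j$. There is $c_0>0$ such that every estimator $\tilde t_n$ satisfies*
$$\liminf_{n\to\infty}\max_{\vartheta\in\{\theta,\theta_n\}}P_\vartheta(|\tilde t_n-t_j|\ge\rho_n/2)\ge c_0 .$$

**Remarks and extensions**

**Remark 1.** *(Examples.)* The following kernels are supported on $(0,1]$, and direct integration gives the second column. Here $1/2<\alpha<1$ and $\kappa_\alpha=(1-\alpha)^{-2}\int(y_+^{1-\alpha}-(y-1)_+^{1-\alpha})^2dy$.

| $\phi(x)$ | $\omega(u)^2\sim$ | $\rho_n\sim$ | Limit |
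|---|---|---|---|
| $(x\log(e/x))^{-1/2}$ | $u^2\log\log(1/u)$ | $(n\log\log n)^{-1/2}$ | normal |
| $x^{-1/2}$ | $u^2\log(1/u)$ | $(\tfrac12n\log n)^{-1/2}$ | normal |
| $x^{-\alpha}$ | $\kappa_\alpha u^{3-2\alpha}$ | $(\kappa_\alpha n)^{-1/(3-2\alpha)}$ | $H=3/2-\alpha$ |
| $x^{-1}\log^{-2}(e/x)$ | $u\log^{-2}(1/u)$ | $n^{-1}\log^2n$ | $H=1/2$ |

The second row sharpens the rate $n^{-1/2}$ given for $\alpha=1/2$ in Remark 3 of Boysen and Munk (2008).

**Remark 2.** *(Several singularities.)* The position of the singularity enters only through Lemma 4.1. All proofs carry over if, in (B2), the origin is replaced by a compact set $S$, provided that the sets $\tau_j+S$ are disjoint subsets of $(0,1)$, $h\equiv1$, and $\theta$ is identifiable.

## 4. Proof of Theorems 3.1, 3.2 and 3.3

After rescaling $Y$, $f$ and $R$ we may assume $\sigma=1$. Constants $C$ may change from line to line.

Under (C2) and (C3) we argue conditionally on the design. It then suffices to treat deterministic designs with $D_n=O(n^{-1/2})$ or $D_n=o(\rho_n)$, respectively.

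### 4.1. Some technical lemmata

Put $\Delta_\vartheta=\Phi f_\vartheta-\Phi f$. We have

$$\Phi f_\vartheta=c_1\int\phi+\sum_j(c_{j+1}-c_j)G(\cdot-t_j). \tag{9}$$

The function $G$ is bounded and uniformly continuous, with total variation $\|\phi\|_1$. For $\vartheta,\vartheta'\in\Theta_k$,

$$\Delta_\vartheta-\Delta_{\vartheta'}=\sum_j(c_j-c_j')\Phi1_{[t'_{j-1},t'_j)}+\sum_j(c_{j+1}-c_j)g_j, \tag{10}$$

where $g_j=G(\cdot-t_j)-G(\cdot-t_j')$. Define the criterion

$$M_n(\vartheta)=X_n(\vartheta)-\frac n2\|\Delta_\vartheta\|_h^2-\frac12J_n(\vartheta), \tag{11}$$

where
$$X_n(\vartheta)=\sum_i\varepsilon_i\Delta_\vartheta(x_i),\qquad J_n(\vartheta)=n(\|\Delta_\vartheta\|_n^2-\|\Delta_\vartheta\|_h^2).$$
Then (7) says that $M_n(\hat\theta_n)\ge\max_{\Theta_k}M_n-o_P(1)$. Note that $M_n(\theta)=0$.

For $z=(v,u)\in\mathbb R^{k+1}\times\mathbb R^k$ put
$$q(z)=z^tVz\ \text{ under (B1)},\qquad q(z)=v^tV_0v+\sum_js_j\,\omega(u_j)^2\ \text{ under (B2)}.$$

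**Lemma 4.1.** *Under Assumption B, $\theta$ is identifiable and $V_0$ is nonsingular. As $\vartheta,\vartheta'\to\theta$,*
$$\|\Delta_\vartheta-\Delta_{\vartheta'}\|_h^2=(1+o(1))\,q(\vartheta-\vartheta').$$
*In particular, $\|\Delta_\vartheta\|_h\asymp|c-b|+\sum_j\omega(t_j-\tau_j)$ near $\theta$.*

*Proof.* The first group of functions in (10) converges uniformly to $e_1,\dots,e_{k+1}$. Put $u_j=t_j-t_j'$ and omit the terms with $u_j=0$.

Under (B1), $g_j/u_j\to-\phi(\cdot-\tau_j)$ in $L_2$, by continuity of translations. The relevant Gram matrix therefore converges to the positive definite matrix $V$, which proves the claim.

Now assume (B2). Suppose that $\beta_0\int\phi+\sum_l\beta_lG(\cdot-y_l)=0$ on $[0,1]$, with distinct points $y_l\in[0,1]$. After differentiation, $\phi(\cdot-y_l)$ is the only term that fails to be square integrable near $y_l$. Hence $\beta_l=0$ whenever $y_l\in(0,1)$.

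By (9), $\Delta_\vartheta=0$ on $[0,1]$ thus forces $f_\vartheta$ to jump by $a_j$ at each $\tau_j$. This uses all $k$ jumps, and $\int\phi\neq0$ then gives $c_1=b_1$. So $\theta$ is identifiable. The same argument shows that the $e_j$ are linearly independent.

The function $g_j/\omega(u_j)$ has norm one in $L_2(\mathbb R)$. Its $L_1$ norm is at most $\|\phi\|_1|u_j|/\omega(u_j)\to0$. Its $L_2$ norm outside $(\tau_j-\eta,\tau_j+\eta)$ is eventually at most
$$\|\phi1_{\{|x|>\eta/2\}}\|_2\,|u_j|/\omega(u_j)\to0.$$
These functions are therefore asymptotically orthogonal to each other and to uniformly bounded functions, and their squared $h$-norms tend to $h(\tau_j)$. The Gram matrix converges to $\operatorname{diag}(V_0,h(\tau_1),\dots,h(\tau_k))$. Since $c_{j+1}-c_j\to a_j$, the claim follows. □

### 4.2. Entropy bounds and the local limit

Fix a constant $A$. Call a pair $(\delta,w)$ *admissible* if $w\ge n^{-1/2}$ and
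$$\Omega(\lambda\delta)\le A\lambda^{1/2}w\qquad\text{for all }0<\lambda\le1.$$
Under (C2) and (C3) we require this with $\bar\omega$ in place of $\Omega$. By subadditivity, $(L\delta,Lw)$ is then admissible for every $L\in\mathbb N$.

If $\phi$ is tame and $A$ is large, then $(\delta,\omega(\delta))$ is admissible for all small $\delta$ with $\omega(\delta)\ge n^{-1/2}$. Under (C2) and (C3) this follows from (17) below. Put
$$B(\delta,w)=\{\vartheta:|c-b|_\infty\le w,\ |t-\tau|_\infty\le\delta\}.$$

**Lemma 4.2.** *Suppose that Assumptions A, B and C hold.*

*(i) For all sufficiently small admissible pairs,*
$$\mathrm E\sup_{B(\delta,w)}(|X_n|+|J_n|)\le C\sqrt n\,w.$$

*(ii) Suppose that, along a subsequence, $\delta_n\to0$, the pair $(\delta_n,n^{-1/2})$ is admissible, and $n\,q(n^{-1/2}v,\delta_nu)\to Q(v,u)$ pointwise. Then*
$$\mathbb M_n(v,u):=M_n(b+n^{-1/2}v,\tau+\delta_nu)$$
*converges in law, for locally uniform convergence, to $\mathbb M=\mathbb W-Q/2$. Here $\mathbb W$ is a continuous centred Gaussian process with $\mathbb W(0)=0$ and variogram $Q$.*

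*Proof.* In (ii), Lemma 4.1 and admissibility show that the term $n\|\Delta_\vartheta\|_h^2$ converges locally uniformly to $Q$. They also give the limit of $n\|\Delta_\vartheta-\Delta_{\vartheta'}\|_h^2$. It remains to treat $X_n$ and $J_n$.

*Design (C1).* Divide $B(\delta,w)$ into $O(\lambda^{-2k-1})$ boxes with sides $\lambda w$ and $\lambda\delta$. By (10), the oscillation of $\vartheta\mapsto\Delta_\vartheta(x)$ over one box is at most
$$\lambda w\|\phi\|_1+2R\sum_j\operatorname{osc}_{I_j}G(x-\cdot),$$
where the intervals $I_j$ have length $\lambda\delta$. This function has $h$-norm at most $C\lambda^{1/2}w$.

Hence the class $\{\varepsilon\Delta_\vartheta(x)\}$ has an envelope $|\varepsilon|F(x)$ with $\|F\|_h\le Cw$. It is covered by $O(\eta^{-4k-2})$ brackets of $L_2$-size $\eta w$, for $0<\eta\le1$. The same holds for $\{\Delta_\vartheta^2\}$, with the envelope and the bracket sizes multiplied by $2\|F\|_\infty$. By uniform continuity of $G$, we have $\|F\|_\infty\to0$ as $\delta,w\to0$.

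The bracketing inequality (van der Vaart, 1998, Corollary 19.35) bounds the expected supremum of a centred i.i.d. sum by
$$C\sqrt n\int_0^r(1+\log N_{[\,]}(\eta))^{1/2}d\eta,$$
where $r$ is the $L_2$ norm of the envelope. This proves (i). It also gives $\mathrm E\sup|J_n|\le C\|F\|_\infty\sqrt n\,w$, so $J_n$ is negligible in (ii).

For $X_n$ we use the central limit theorem for changing classes (van der Vaart, 1998, Theorem 19.28), applied to the functions $\sqrt n\,\varepsilon\Delta_\vartheta(x)$ on a cube in $(v,u)$. It requires:

- asymptotic $L_2$-equicontinuity in the index;
- bracketing integrals over $(0,\eta_n)$ that vanish whenever $\eta_n\to0$;
- convergent covariances;
- the Lindeberg condition for the envelope.

The first three have been shown. The last holds because, for every $\eta>0$,
$$n\,\mathrm E\big[\varepsilon^2F^21\{|\varepsilon|F>\eta\}\big]\le C\,\mathrm E\big[\varepsilon^21\{|\varepsilon|>\eta/\|F\|_\infty\}\big]\to0.$$

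*Designs (C2) and (C3).* Let $S$ be uniform on $(0,1]$. The points $x_{(\lceil nS\rceil)}$ and $\mathcal H^{-1}(S)$ differ by at most $D=D_n/c_l$. So for absolutely continuous $g$,

$$\big|\|g\|_n-\|g\|_h\big|\le C\,\big\||g'|*1_{[-D,D]}\big\|_2. \tag{12}$$

We apply this to $g=\Delta_\vartheta-\Delta_{\vartheta'}$, and to $g=F_I:=|\phi|*1_I$ for an interval $I$.

Under (C3) the right side is at most $C\bar\omega(2D)$, which is $o(n^{-1/2})$ by (17). Under (C2) it is at most $CD\|g'\|_2=O(n^{-1/2})$. It is $o(n^{-1/2})$ if $\vartheta,\vartheta'\to\theta$ or $|I|\to0$, since then $\|g'\|_2\to0$.

As $\|\Delta_\vartheta\|_h\le Cw$ on $B(\delta,w)$, this proves the assertions about $J_n$. It also shows that the covariances of $X_n$ converge in (ii). Its finite-dimensional laws then converge by Lindeberg's theorem, because $\|\Delta_\vartheta\|_\infty\to0$.

Put $\Xi(t)=\sum_i\varepsilon_iG(x_i-t)$. We claim that, for $p=2$ and $p=4$,

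$$\mathrm E(\operatorname{osc}_I\Xi)^p\le C\,\mathrm E\Big(\sum_i\varepsilon_i^2F_I(x_i)^2\Big)^{p/2}. \tag{13}$$

To see this, symmetrise with random signs and condition on the errors. For $I=[y,y']$ put
$$m_i(t)=\int_y^t|\phi(x_i-s)|ds,\qquad T(t)=\sum_i\varepsilon_i^2m_i(t)^2.$$
The symmetrised process has subgaussian increments. For $t\le t'$ its squared metric is at most
$$\sum_i\varepsilon_i^2(m_i(t')-m_i(t))^2\le T(t')-T(t).$$
Thus $I$ is covered by $1+T(y')/\eta^2$ balls of radius $\eta$, and Dudley's entropy bound gives (13).

By (10),
$$X_n(\vartheta)=\sum_j(c_j-b_j)\sum_i\varepsilon_ie_j(x_i)+\sum_j(c_{j+1}-c_j)\big(\Xi(t_j)-\Xi(\tau_j)\big).$$
For $|I|=2\delta$ we have $\|F_I\|_n\le Cw$ by (12). So (13) with $p=2$ proves (i).

For equicontinuity in (ii), split $[\tau_j-L\delta_n,\tau_j+L\delta_n]$ into $2Lm$ equal intervals. On each of them $n\|F_I\|_n^2\le C/m+o(1)$. For bounded errors, (13) with $p=4$ gives
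$$\limsup_n\mathrm E\max_I(\operatorname{osc}_I\Xi)^4\le C/m.$$
A general error is the sum of a bounded centred variable and a centred variable of arbitrarily small variance. The contribution of the latter is uniformly small by (13) with $p=2$. □

We record the usual consequence. In the setting of (ii), suppose that
$$\hat z_n=\big(\sqrt n(\hat b_n-b),\,(\hat\tau_n-\tau)/\delta_n\big)$$
is tight. For each fixed $z$ we have $\mathbb M_n(\hat z_n)\ge\mathbb M_n(z)-o_P(1)$. Hence every weak limit point $(\mathbb M,\hat z)$ satisfies

$$\mathbb M(\hat z)=\sup\mathbb M\quad\text{almost surely}. \tag{14}$$

A continuous Gaussian process whose increments between distinct points all have positive variance has almost surely at most one maximiser (Kim and Pollard, 1990, Lemma 2.6). So if $Q>0$ off the origin, then $\hat z_n$ converges in law to the maximiser of $\mathbb M$.

### 4.3. Consistency and rate

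**Lemma 4.3.** *Under Assumptions A, B and C, every LSE is consistent. If $\phi$ is tame, then $\hat b_n-b=O_P(n^{-1/2})$ and $\hat\tau_n-\tau=O_P(\rho_n)$.*

*Proof.* Let $S_n$ be the largest absolute partial sum of the errors, taken in the order of the design points. By Kolmogorov's inequality, $S_n=O_P(\sqrt n)$. Summation by parts gives

$$\Big|\sum_i\varepsilon_ig(x_i)\Big|\le S_n\big(\|g\|_\infty+\mathrm{TV}(g)\big). \tag{15}$$

The functions $\Delta_\vartheta$, $\vartheta\in\Theta_k$, are uniformly bounded, equicontinuous and of uniformly bounded variation. Also $D_n\to0$ in probability. Hence

$$\sup_{\Theta_k}\big|M_n(\vartheta)/n+\|\Delta_\vartheta\|_h^2/2\big|=o_P(1). \tag{16}$$

Compactness and identifiability now give consistency.

Let $\phi$ be tame and fix a small $\delta_*>0$. For those $l$ with $\delta_l:=2^l\rho_n\le\delta_*$, put
$$B_l=B(\delta_l,\omega(\delta_l)),\qquad K_l=n\,\omega(\delta_l)^2.$$
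By (6), $K_l\ge2^l/A^2$.

If $\vartheta\in B_l\setminus B_{l-1}$, there are two possibilities. Either $|c-b|_\infty>\omega(\delta_{l-1})\ge\omega(\delta_l)/2$, or $|t_j-\tau_j|>\delta_{l-1}$ for some $j$. In the second case,
$$\omega(t_j-\tau_j)\ge\Omega(\delta_{l-1})/A\ge\omega(\delta_l)/(2A).$$
In both cases Lemma 4.1 gives $n\|\Delta_\vartheta\|_h^2\ge K_l/C$. For large $l$, Lemma 4.2(i) and Markov's inequality therefore yield
$$P\Big(\sup_{B_l\setminus B_{l-1}}M_n\ge-1\Big)\le CK_l^{-1/2}\le C2^{-l/2}.$$
The last box contains a fixed neighbourhood of $\theta$. Summing over $l>l_0$ gives $\limsup_nP(\hat\theta_n\notin B_{l_0})\le C2^{-l_0/2}$. Since $\omega(\delta_{l_0})\le2^{l_0}n^{-1/2}$, the rates follow. □

### 4.4. The maximiser of the limit process

**Lemma 4.4.** *Let $\gamma$ be a variogram that is positive off the origin, with $\gamma(u)=O(|u|)$ as $u\to0$. Suppose that $Z=W_\gamma-\gamma/2$ almost surely attains its supremum. Then its maximiser $U$ has a density. It is normal if and only if $\gamma(u)=cu^2$ for some $c>0$.*

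*Proof.* By the Lévy–Khintchine representation,
$$\gamma(u)=cu^2+\gamma_1(u),\qquad \gamma_1(u)=\int(1-\cos u\xi)\,\nu(d\xi),$$
where $\int\min(1,\xi^2)\,d\nu<\infty$. In particular $\gamma(u)/u^2\to c$ as $u\to\infty$. If $c>0$, we may write
$$Z(u)=cuS-cu^2/2+Z_1(u),$$
where $S\sim N(0,1/c)$ is independent of the continuous process $Z_1=W_{\gamma_1}-\gamma_1/2$. If $\gamma_1=0$, then $U=S$ is normal.

Let $P_t$ be the probability measure with density $e^{Z(t)}$. Under $P_t$, the process $W_\gamma(u)$ acquires the mean $(\gamma(u)+\gamma(t)-\gamma(u-t))/2$, and $S$ acquires the mean $t$. Consequently $(S,Z(\cdot)-Z(t))$ has under $P_t$ the law that $(S+t,Z(\cdot-t))$ has under $P$.

Let $T=S$ if $c>0$, and $T=U$ otherwise. Then $(T,U)$ has under $P_t$ the law of $(T+t,U+t)$ under $P$. For a strictly positive probability density $\chi$ and a measurable $g\ge0$, this gives
$$\mathrm Eg(U)=\int\mathrm E[\chi(T+t)g(U)]\,dt=\int\mathrm E\big[\chi(T)g(U-t)e^{Z(t)}\big]\,dt.$$
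So $U$ has the density
$$p(s)=\mathrm E\big[\chi(T)e^{Z(U-s)}\big].$$

Suppose now that $U$ is normal with variance $v$. The Kullback–Leibler divergence of $P_t$ from $P$ is $\gamma(t)/2$. Passing to the statistic $U$ cannot increase it, so $\gamma(t)\ge t^2/v$ for all $t$. Hence $c\ge1/v>0$ and $T=S$.

We have $p\le(2\pi v)^{-1/2}$ almost everywhere. Let $s\to0$ through points where this holds. Fatou's lemma gives
$$\mathrm E\big[\chi(S)e^{Z(U)}\big]\le(2\pi v)^{-1/2}\le\sqrt{c/2\pi}.$$
On the other hand, $Z(S)=cS^2/2+Z_1(S)$, and $\mathrm Ee^{Z_1(s)}=1$ for every $s$. By independence,
$$\mathrm E\big[\chi(S)e^{Z(S)}\big]=\mathrm E\big[\chi(S)e^{cS^2/2}\big]=\sqrt{c/2\pi}.$$
Since $Z(U)\ge Z(S)$, it follows that $Z(U)=Z(S)$ almost surely.

Thus $Z_1(S+u)-Z_1(S)\le cu^2/2$ almost surely, for each $u$. Given $S$, the left side is Gaussian with variance $\gamma_1(u)$. It can be bounded above only if $\gamma_1(u)=0$. □

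### 4.5. Proof of Theorem 3.1

Under (B1) we have $\rho_n\asymp n^{-1/2}$. Apply Lemma 4.2(ii) with $\delta_n=n^{-1/2}$ and $Q(z)=z^tVz$. The limit process is $z^t\zeta-z^tVz/2$ with $\zeta\sim N(0,V)$. Lemma 4.3 and (14) give (i).

Under (B2), the functions $\sqrt{\gamma_n}$ are subadditive, with $\gamma_n(1)=1$. By (6), $\gamma_n(u)\le A^2|u|$ for $|u|\le1$. Relative compactness follows from the Arzelà–Ascoli theorem. Again by (6), every limit satisfies $\gamma(u)\ge|u|/A^2$ for $|u|\ge1$. By subadditivity it has no zero other than the origin.

Apply Lemma 4.2(ii) with $\delta_n=\rho_n$ and
$$Q(v,u)=v^tV_0v+\sum_js_j\gamma(u_j).$$
The limit process is the sum of the independent processes $v^t\zeta-v^tV_0v/2$, with $\zeta\sim N(0,V_0)$, and $W_{s_j\gamma}(u_j)-s_j\gamma(u_j)/2$. Lemma 4.3 and (14) show that each of them attains its supremum and that (8) holds. Lemma 4.4 gives absolute continuity. This proves (ii), and (iii) is a special case.

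The upper bounds in (iv) follow from Lemmas 4.1 and 4.3. The lower bound holds because no subsequential limit law has an atom at zero. □

### 4.6. Proof of Theorem 3.2

If (b) holds, Theorem 2.1 shows that $\phi$ is tame, that $\omega$ has index $1$, and that $n\rho_n^2\Lambda(1/\rho_n)\to1$. Theorem 3.1 then gives (a) and the order of $r_n$. Under (B1), condition (b) always holds. For the converse we therefore assume (B2).

**Tame kernels.** Suppose that $\hat\tau_{n,j}$ is asymptotically normal under some norming. Let $\gamma$ be a limit point of $(\gamma_n)$. By (8) and convergence of types, $U(s_j\gamma)$ is normal. Lemma 4.4 and $\gamma(1)=1$ give $\gamma(u)=u^2$. Hence
$$\omega(\rho_nu)/\omega(\rho_n)\to|u|\quad\text{locally uniformly}.$$
For small $\delta$ put $n=\lceil\omega(\delta)^{-2}\rceil$. Then $\rho_n\le\delta$, and (6) gives $\rho_n\ge\delta/(2A^2)$. It follows that $\omega(\delta u)/\omega(\delta)\to|u|$ as $\delta\to0$. Theorem 2.1(iii) gives (b).

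**Kernels in $L_p$.** If $\phi$ is not tame, then the design is (C1) and $1<p<2$. Assume (a). Consistency implies $r_n\to0$.

Young's inequality gives $\omega(u)\le\|\phi\|_p\,u^{3/2-1/p}$. Fix $\beta$ with $1/2<\beta<3/2-1/p$, so that $\beta<1$. Call $\delta$ a *peak* if it maximises $\omega(u)/u^\beta$ over $(0,\delta]$.

This ratio is continuous and positive, and it tends to zero at the origin. So the peaks form a closed subset of $(0,\infty)$ that accumulates at $0$. By Lemma 5.1 below, all peaks are $A$-tame for a fixed $A$.

*Step 1: $r_{n+1}/r_n\to1$.* Let $\hat\theta_n$ be an LSE. By consistency, $\|\Delta_{\hat\theta_n}\|_\infty=o_P(1)$. So $M_{n+1}-M_n$ is $o_P(1)$ both at $\hat\theta_n$ and at $\hat\theta_{n+1}$. Therefore
$$M_{n+1}(\hat\theta_n)\ge M_n(\hat\theta_{n+1})-o_P(1)\ge M_{n+1}(\hat\theta_{n+1})-o_P(1).$$
Thus $\hat\theta_n$ is also an LSE for sample size $n+1$. By (a), the two normings $r_n$ and $r_{n+1}$ give the same nondegenerate limit for $\hat\tau_n-\tau$. Their ratio must tend to one.

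*Step 2: $\omega(\delta u)/\omega(\delta)\to|u|$ locally uniformly as $\delta\to0$ through peaks.* Let $\delta_m\to0$ be peaks, and let $n=n_m$ be the first index with $r_n\le\delta_m$. By Step 1, $r_n/\delta_m\to1$. Hence $\hat u=(\hat\tau_n-\tau)/\delta_m$ has a nondegenerate normal limit.

By tameness of the peaks, we may pass to a subsequence such that $n_m$ is strictly increasing and
$$\frac{\omega(\delta_mu)^2}{\omega(\delta_m)^2}\to\gamma(u)\ \text{ locally uniformly},\qquad K_m:=n\,\omega(\delta_m)^2\to K\in[0,\infty].$$
Here $\gamma(1)=1$, and we must show that $\gamma(u)=u^2$. Put $w=\max(n^{-1/2},\omega(\delta_m))$. The pair $(\delta_m,w)$ is admissible.

We first show that $\hat b_n-b=O_P(w)$. Put $g=\Delta_{\hat\theta_n}-\Delta_{(b,\hat\tau_n)}$. Comparing $M_n$ at these two parameters gives
$$\frac n2\|g\|_n^2\le\sum_i\varepsilon_ig(x_i)+n\|g\|_n\|\Delta_{(b,\hat\tau_n)}\|_n+o_P(1).$$
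With probability tending to one, $\|g\|_n\asymp|\hat b_n-b|$, because $V_0$ is nonsingular. The sum is $O_P(\sqrt n)|\hat b_n-b|$ by (15). Finally, $\|\Delta_{(b,\hat\tau_n)}\|_n=O_P(w)$ by Lemmas 4.1 and 4.2(i), since $\hat u$ is tight. The bound follows.

Suppose that $K=\infty$. Lemma 4.2(i) and $M_n(\hat\theta_n)\ge-o_P(1)$ give
$$n\|\Delta_{\hat\theta_n}\|_h^2=O_P(K_m^{1/2})=o_P(K_m).$$
By Lemma 4.1, $\gamma(\hat u_1)\to0$ in probability. The limit law of $\hat u_1$ has full support, so $\gamma\equiv0$. This contradicts $\gamma(1)=1$.

Hence $K<\infty$. After enlarging $A$, Lemma 4.2(ii) applies with
$$Q(v,u)=v^tV_0v+K\sum_js_j\gamma(u_j),$$
and $\hat z_n$ is tight.

Suppose that $K\gamma(u_0)=0$ for some $u_0\ne0$. The limit process is then periodic in $u_1$ with period $u_0$. So shifting $u_1$ by $u_0$ changes $\mathbb M_n$ by $o_P(1)$, uniformly on compact sets. At the sample sizes $n_m$, add $u_0\delta_m$ to $\hat\tau_{n,1}$ whenever the result stays in $\Theta_k$. This produces another LSE with a shifted limit law along the subsequence, contrary to (a).

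Thus $K\gamma$ is positive off the origin. By (14), $U(s_1K\gamma)$ exists and is normal. Lemma 4.4 gives $\gamma(u)=u^2$.

*Step 3: from peaks to all scales.* By Step 2, every sufficiently small peak $\delta$ satisfies $\omega(2\delta)>2^\beta\omega(\delta)$. The maximum of $\omega(u)/u^\beta$ over $(0,2\delta]$ is then attained in $(\delta,2\delta]$, at another peak.

Given a small $x>0$, let $\delta$ be the largest peak not exceeding $x$. The peak just found must exceed $x$, so $x/2<\delta\le x$. The locally uniform convergence in Step 2 therefore implies $\omega(xu)/\omega(x)\to|u|$ as $x\to0$. Theorem 2.1(iii) gives (b). □

### 4.7. Proof of Theorem 3.3

Define $M_n$ on each $\Theta_m$ by (11). The selected parameter $\hat\vartheta$ satisfies
$$M_n(\hat\vartheta)\ge\tfrac12n\lambda_n(\hat k_n-k)-o_P(1).$$

A step function with fewer than $k$ jumps is represented by a point of $\Theta_k$ other than $\theta$. By identifiability and compactness, $\|\Delta_\vartheta\|_h$ is bounded away from zero on $\bigcup_{m<k}\Theta_m$. Now (16) and $\lambda_n\to0$ give $P(\hat k_n<k)\to0$.

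For $m>k$ we have $m+1\le(k+2)(m-k)$. It therefore suffices to show that
$$\sup_{m>k}\ (m+1)^{-1}\sup_{\Theta_m}M_n\le o_P(n\lambda_n).$$
By (9) and (15), the left side is at most $CS_n=O_P(\sqrt n)$. This proves (i).

For (ii), condition on the design. Partition $[0,1]$ into at most $Cn^2$ intervals, on each of which every $G(x_i-\cdot)$ oscillates by at most $1/n$. This is possible because the total variations of these functions sum to at most $n\|\phi\|_1$.

Round the locations down to endpoints of this partition, and round the levels to a grid of mesh $1/n$. This leaves at most $n^{C(m+1)}$ parameters in $\Theta_m$. It changes each $\Delta_\vartheta(x_i)$ by at most $C(m+1)/n$. As $\|\Delta_\vartheta\|_\infty\le2R\|\phi\|_1$, it changes $M_n$ by at most
$$C(m+1)\Big(1+n^{-1}\sum_i|\varepsilon_i|\Big).$$

For each fixed parameter, $\mathrm E\exp(M_n(\vartheta)/(2\kappa))\le1$. A union bound over the rounded parameters and over $m$ shows that the supremum in question is at most $O_P(\log n)$. This proves (ii). □

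## 5. Proof of Theorem 2.1

**Proof of part (i).** Write $|\phi|=\phi+2\phi^-$. Then $\bar\omega(\delta)\le\omega(\delta)+2\delta\|\phi^-\|_2$. Since $\delta=O(\omega(\delta))$, the kernel is cancellation free.

For any kernel, $|\phi|*1_{[0,u+v]}$ is the sum of two nonnegative functions with norms $\bar\omega(u)$ and $\bar\omega(v)$. So $\bar\omega^2$ is superadditive, and

$$\bar\omega(\lambda\delta)^2\le\frac{\bar\omega(\delta)^2}{\lfloor1/\lambda\rfloor}\le2\lambda\,\bar\omega(\delta)^2,\qquad0<\lambda\le1. \tag{17}$$

As $\Omega\le\bar\omega$, every cancellation free kernel is tame. □

**Lemma 5.1.** *Let $\beta>1/2$. If $\omega(u)\le2(u/\delta)^\beta\omega(\delta)$ for all $0<u\le\delta$, then $\delta$ is $A$-tame, with $A$ depending only on $\beta$.*

*Proof.* Put $d=\lambda\delta$. By continuity of $G$ and dyadic expansion,
$$\operatorname{osc}_{[x,x+d]}G\le2\sum_{l\ge0}\max_{0\le i<2^l}\big|G(x+(i+1)2^{-l}d)-G(x+i2^{-l}d)\big|.$$
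The $l$-th maximum has $L_2$ norm at most $2^{l/2}\omega(2^{-l}d)$. Therefore
$$\Omega(\lambda\delta)\le4\lambda^\beta\omega(\delta)\sum_{l\ge0}2^{-l(\beta-1/2)}.\qquad\square$$

**Proof of part (ii).** Choose $\beta\in(1/2,H)$. By Potter's bound (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6), the hypothesis of Lemma 5.1 holds for all small $\delta$. □

**Proof of part (iii).** This is a form of a classical Tauberian theorem for characteristic functions (Bingham et al., 1987, Section 8.1). We include the short proof. By (4),
$$\ell(t):=t^2\omega(1/t)^2=\int_0^\infty\psi(\xi/t)\,d\Lambda(\xi),\qquad\psi(y)=\frac{4\sin^2(y/2)}{y^2}\le\min(1,4y^{-2}).$$
We must show that $\ell$ is slowly varying exactly when $\Lambda$ is, and that then $\ell\sim\Lambda$.

Suppose that $\Lambda$ is slowly varying. The measures with distribution functions $\Lambda(t\,\cdot)/\Lambda(t)$ converge vaguely on $[0,\infty)$ to the unit mass at zero. For large $t$, the bound $\Lambda(2^lt)\le2^l\Lambda(t)$ controls the tail of the integral. Hence $\ell\sim\Lambda$.

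Conversely, suppose that $\ell$ is slowly varying. By (4),
$$4\omega(u)^2-\omega(2u)^2=\int_0^\infty16\sin^4(u\xi/2)\,\xi^{-2}\,d\Lambda(\xi).$$
Take $u=1/t$ and restrict the integral to $[t,2t]$. This gives
$$\Lambda(2t)-\Lambda(t)\le C\big(\ell(t)-\ell(t/2)\big)=o(\ell(t)).$$
Since $\ell(2^lt)\le2^l\ell(t)$ for large $t$, we obtain
$$\ell(t)\le\Lambda(t)+4\sum_{l\ge0}4^{-l}\big(\Lambda(2^{l+1}t)-\Lambda(2^lt)\big)=\Lambda(t)+o(\ell(t)).$$
Thus $\Lambda(2t)/\Lambda(t)\to1$. As $\Lambda$ is monotone, it is slowly varying. □

## 6. A lower bound for the jump locations

*Proof of Theorem 3.4.* Given the design, the Kullback–Leibler divergence between the laws under $\theta_n$ and $\theta$ is $n\|\Delta_{\theta_n}\|_n^2/(2\sigma^2)$. By (5),
$$n\|\Delta_{\theta_n}\|_h^2\le c_ua_j^2.$$
The divergence is therefore $O_P(1)$, by Markov's inequality under (C1) and by (12) otherwise. So for some $C$ and all large $n$, it is at most $C$ on a set of designs of probability at least $1/2$.

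For such designs, the two error probabilities of any test between $\theta$ and $\theta_n$ sum to at least $e^{-C}/2$, by the Bretagnolle–Huber inequality. Apply this to the test that chooses whichever of $\tau_j$ and $\tau_j+\rho_n$ is closer to $\tilde t_n$. The theorem follows with $c_0=e^{-C}/8$. □
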